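\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbf C}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{|B\rangle}
\newcommand{\G}{|G\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\w}{\mathsf w}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hgt}{\operatorname{ht}}

\title{\bf Eigenvectors of boundary transfer matrix :\\
all affine types and non-diagonal boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the boundary state, the basic eigenvector of the boundary
transfer matrix $T_B(z)$, for the quantum group $U_q(\g)$ of any affine type
and at any level. The boundary is given by a generalized Satake diagram, and
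the K-matrix need not be diagonal. The state is an infinite product of quasi
K-matrices applied to the highest weight vector. We give a criterion for its
existence and prove that its matrix elements converge. For $U_q(A_2^{(2)})$
and $U_q(\widehat{sl_2})$ we obtain free field realizations for non-diagonal
K-matrices. The known formulae for the three diagonal K-matrices of
$U_q(A_2^{(2)})$ are recovered as limits.
\end{abstract}

\section{Introduction}

The boundary transfer matrix $T_B(z)$ of a half-infinite solvable model is
built from two vertex operators and a K-matrix. Its study begins with one
eigenvector, the boundary state $\B$, from which excited states and
correlation functions are derived. This vector was found by bosonization for
$U_q(\widehat{sl_2})$ \cite{JKKKM}, $U_q(\widehat{sl_N})$ \cite{FK} and
$U_q(A_2^{(2)})$ \cite{YZ,Ko}, each time at level one and for a diagonal
K-matrix. Kojima \cite{Ko} expected the method to extend to every $U_q(\g)$.
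Later, triangular boundaries of the XXZ chain were solved \cite{BB1,BK}; see
the review \cite{Ko2}. Hara \cite{Ha} obtained correlation functions of the
XYZ model with a general K-matrix from the face model states of \cite{MW}. To
our knowledge no boundary state has been constructed for general $\g$, nor in
the level one modules of the XXZ and Izergin--Korepin models with a generic
non-diagonal boundary. This paper gives both constructions.

Our starting point is the observation of Baseilhac and Belliard
\cite{BB1,BB2} that the half-infinite XXZ chain commutes with a coideal
subalgebra. We look for $\B$ as a spherical vector of such a subalgebra. In
finite type these vectors were studied by Koornwinder \cite{Koo} and Letzter
\cite{Le}. The new step is to identify $\B$ as the fixed point of a product of
two quasi K-matrices and two diagonal operators. This is a boundary analogue
of the equation of \cite{ABRR} for the dynamical twist. It gives existence, a
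closed formula and a difference equation, without any use of bosons.

In section 2 we treat $U_q(\g)$. In section 3 we derive the free field
formulae and compare them with those of \cite{Ko}. We do not treat the
elliptic algebras $U_{q,p}(\g)$. We also make no claim on the completeness of
the eigenvectors, or on which of them has the lowest energy.

\section{Quantum group $U_q(\g)$}

In this section $\g$ is any affine Lie algebra, twisted or untwisted.

\subsection{Boundary transfer matrix $T_B(\zeta)$}

Let $\alpha_i$ $(i\in I)$ be the simple roots, $(a_{ij})$ the Cartan matrix,
$\delta$ the null root and $\rho$ the Weyl vector. We take $0<|q|<1$ with a
fixed logarithm. We assume $q$ transcendental, so that results proved for an
indeterminate apply. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$. The algebra
$U=U_q(\g)$ is generated by $e_i,f_i$ and $t_i^{\pm1}=t_{\pm\alpha_i}$, where
$t_\beta$ acts on the weight $\nu$ by $q^{(\beta,\nu)}$. We use
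\[
\Delta e_i=e_i\otimes1+t_i\otimes e_i,\quad
\Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i,\quad
S(e_i)=-t_i^{-1}e_i,\quad S(f_i)=-f_it_i .
\]
The $f_i$ generate $U^-$ and the $t_\beta$ span $U^0$. Let $\sigma$ be the
anti-automorphism fixing $e_i,f_i$ and inverting $t_i$.

Let $(X,\tau)$ be a generalized Satake diagram \cite{Kolb,AV1}. In particular
$X\subsetneq I$, and $\tau$ is a diagram involution which equals $-w_X$ on
$X$, where $w_X$ is the longest element for $X$. Let $U_X$ be the quantum
group on the nodes $X$. We set
\[
\theta=-w_X\tau,\qquad I_0=\{i\in I\mid\theta\alpha_i=-\alpha_i\}.
\]
For $i\notin X$ let $y_i\in U^-$ be the image of Lusztig's
$T_{w_X}(e_{\tau i})$ under the involution $e_j\leftrightarrow f_j$,
$t_j\mapsto t_j^{-1}$. It has weight $\theta\alpha_i$, equals $f_i$ for
$i\in I_0$, and satisfies \cite{Kolb}
\begin{equation}\label{coy}
\Delta y_i\in1\otimes y_i+U^-\otimes U_X^-U^0 .
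\end{equation}
For $i\in X$ put $y_i=0$. Choose $c_i\in\C^\times$, with $c_i=c_{\tau i}$
whenever $(\alpha_i,\theta\alpha_i)=0$, and set
\begin{equation}
B_i(c,s)=e_i+c_iy_it_i+s_it_i,\qquad s_i=0\ \text{ for } i\notin I_0 .
\end{equation}
Together with $U_X$ and the $t_\beta$ with $\theta\beta=\beta$, these elements
generate a left coideal subalgebra $\mathcal B_{c,s}$.

We also allow the $s_i$ to be operators on a finite-dimensional space $W$. We
call $s$ \emph{admissible for $c$} if $B_i(c,0)\mapsto s_i$, with the counit
on the other generators, defines a representation of $\mathcal B_{c,0}$ on
$W$. The choice $s=0$ is always admissible. We use three known facts.

\medskip\noindent
{\bf(A)} For admissible $s$ there is a series
$\Upsilon_{c,s}=1+\sum_\nu\Upsilon_\nu$, the quasi K-matrix, with
$\Upsilon_\nu\in U^-_{-\nu}\otimes\End W$, $\nu>0$ and $\theta\nu=-\nu$. It
commutes with $U_X$ and satisfies
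\begin{equation}\label{Ups}
\Upsilon_{c,s}B_i(c,s)=\sigma\bigl(B_i(\tau c,s)\bigr)\Upsilon_{c,s},
\qquad(\tau c)_i=c_{\tau i}.
\end{equation}
To obtain this from \cite[Theorem F]{KY}, evaluate the coideal leg of the
tensor quasi K-matrix on $W$, apply the above involution, and invert. The
construction goes back to \cite{BW,BaK,AV1}, and the form with $\sigma$ to
\cite{WZ}.

\medskip\noindent
{\bf(B)} Let $y\mapsto y^{(1)},y^{(2)}$ be the algebra maps
$U^-\to U\otimes U$ with $f_i^{(1)}=f_i\otimes t_i^{-1}$ and
$f_i^{(2)}=1\otimes f_i$. Thus $y^{(1)}$ is conjugate to $y\otimes1$ by the
Cartan factor of the R-matrix. For $\Upsilon=\Upsilon_{c,0}$ we have
\begin{equation}\label{cop}
\Delta\Upsilon=\Upsilon^{(1)}Z\,\Upsilon^{(2)} .
\end{equation}
Up to Cartan factors and the quasi R-matrix of $U_X$, the series $Z$ is the
universal R-matrix with its second leg twisted by an automorphism
$\hat\theta$ of $U$. This automorphism acts on weights as $\theta$
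\cite{AV1,AV3}.

\medskip\noindent
{\bf(C)} On a pair of irreducible finite-dimensional modules, the universal
R-matrix is a convergent power series in the spectral parameter, with a
meromorphic continuation to $\C$. Matrix elements of products of vertex
operators between highest weight vectors converge in the ordered region and
continue meromorphically \cite{FR,KS,DJO}.

\medskip
Now fix $c$ and an admissible \emph{scalar} $s$, and write $B_i=B_i(c,s)$. Let
$V$ be an irreducible finite-dimensional module. Let $V_\zeta$ be its twist by
$e_i\mapsto\zeta e_i$, $f_i\mapsto\zeta^{-1}f_i$. A \emph{K-matrix} is an
invertible rational $\mathcal B_{c,s}$-intertwiner
$K(\zeta):V_\zeta\to V_{1/\zeta}$. If $\hat\theta^*V\cong V$, one is obtained
from $\Upsilon_{c,s}$, and it solves the boundary Yang--Baxter equation
\cite{AV1,AV2}.

Let $V(\lambda)$ be the irreducible integrable module with highest weight
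vector $v_\lambda$ of positive level. Put
$\lambda_i=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$, and let $\hat V(\lambda)$
be the product of the weight spaces. The \emph{depth} of the weight
$\lambda-\beta$ is the height $\hgt\beta$. Vertex operators are non-zero
intertwiners
\[
\Phi(\zeta):V(\lambda)\to\hat V(\mu)\otimes V_\zeta,\qquad
\Phi^*(\zeta):V(\mu)\otimes V_\zeta\to\hat V(\lambda).
\]
The boundary transfer matrix is
\begin{equation}
T_B(\zeta)=g\,\Phi^*(\zeta^{-1})K(\zeta)\Phi(\zeta),
\end{equation}
where products are defined by continuation of matrix elements. A vertex model
in this approach has the following two bulk properties, which do not involve
the boundary:
\begin{gather}
\dim\{v\in V\mid e_i^{\mu_i+1}v=0\ \text{for all }i\in I\}=1,\label{P}\\
g\,\Phi^*(\zeta)\Phi(\zeta)=\mathrm{id}.\label{inv}
\end{gather}
The first holds when $V$ has a perfect crystal of the level of $\lambda$
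\cite{DJO}. The second is the inversion relation, which fixes the constant $g$.

For $i\in I_0$ put $A_i=e_i+c_if_it_i$. Let $\chi_{i,n}(x,y)$ be the
determinant of $x-A_i-yt_i$ on the $(n+1)$-dimensional irreducible module of
$U_{q_i}(sl_2)$. Its roots are known \cite{Koo} and also follow from
\eqref{conj} below:
\begin{equation}\label{roots}
\chi_{i,n}(x,a+b)=\prod_{k=n,n-2,\dots,-n}(x-aq_i^k-bq_i^{-k})
\qquad\text{if }\ ab=-\frac{c_iq_i}{(q_i-q_i^{-1})^2}.
\end{equation}
We call the diagram \emph{split} if $X=\emptyset$ and $\tau=\mathrm{id}$. The
next lemma is a convenient form of the generalized $q$-Onsager relations
\cite{BB0}.

\begin{lem}\label{split}
For the split diagram, $s$ is admissible if and only if
$\sum_{m,n}\chi_{mn}s_i^ms_js_i^n=0$ for all $i\ne j$. Here
$\chi_{i,-a_{ij}}(x,y)=\sum\chi_{mn}x^my^n$.
\end{lem}

\begin{proof}
Each of $e_j$ and $f_jt_j$ generates an irreducible module $L$ of dimension
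$1-a_{ij}$ under the adjoint action of $U_{q_i}(sl_2)$. The multiplication map
$L\otimes U\to U$ carries $\Delta A_i=A_i\otimes1+t_i\otimes A_i$ to left
multiplication by $A_i$. The Cayley--Hamilton theorem on $L$, over the ring
$\C[A_i]$, therefore gives $\sum\chi_{mn}A_i^mA_jA_i^n=0$. The part of top
degree is the $q$-Serre polynomial. By the basis theorem of
\cite[\S\S6--7]{Kolb}, these relations define $\mathcal B_{c,0}$.
\end{proof}

\subsection{Product formula}

Assume that $\lambda_j=0$ for $j\in X$, and that $\lambda_i=\lambda_{\tau i}$
whenever $(\alpha_i,\theta\alpha_i)=0$. Define $c'$ and an operator $D$ on
$\hat V(\lambda)$ by
\begin{equation}
c'_i=c_{\tau i}\,q_i^{\lambda_{\tau i}-\lambda_i},\qquad
D=(-1)^{\hgt\beta}q^{(\lambda+\rho,\beta)-(\beta,\beta)/2}
\quad\text{on the weight }\lambda-\beta .
\end{equation}
Note that $(c')'=c$. Let $u$ be admissible for $c'$ on a space $W$, and let
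$\w\in W$. The main examples have $W=\C$.

\begin{thm}\label{T1}
The equations
\begin{equation}\label{sph}
B_i\B=u_i\B\quad(i\in I),\qquad\B=v_\lambda\otimes\w+(\text{lower weights})
\end{equation}
have a solution in $\hat V(\lambda)\otimes W$ if and only if
$\chi_{i,\lambda_i}(u_i,s_i)\w=0$ for all $i\in I_0$. The solution is unique.
With $\Upsilon=\Upsilon_{c,s}$ and $\Upsilon'=\Upsilon_{c',u}$ it is the
weightwise convergent product
\begin{equation}\label{prod}
\B=(D\Upsilon'D^{-1})(D^2\Upsilon D^{-2})(D^3\Upsilon'D^{-3})
(D^4\Upsilon D^{-4})\cdots(v_\lambda\otimes\w).
\end{equation}
\end{thm}

\begin{proof}
The equations express $e_i$ applied to the component of depth $m$ through
components of smaller depth. Only multiples of $v_\lambda$ are killed by all
$e_i$, so the solution is unique.

Put $\Gamma=D\Upsilon$ and $\Gamma'=D\Upsilon'$. The operator $\Gamma'\Gamma$
is triangular. Its diagonal part on the weight $\nu$ is
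$q^{|\lambda+\rho|^2-|\nu+\rho|^2}$, and the exponent is positive for every
weight $\nu\neq\lambda$ of $V(\lambda)$ \cite[Proposition 11.4]{Kac}. Hence
$(\Gamma'\Gamma)^n(v_\lambda\otimes\w)$ converges to a fixed vector of
$\Gamma'\Gamma$. This is the product \eqref{prod}, and we call it $\B$.

Let $\cN$ be the space of $U_X$-invariant vectors all of whose weights have
the form $\lambda-\nu$ with $\theta\nu=-\nu$. It is stable under $\Gamma$ and
$\Gamma'$ and contains $\B$. In particular \eqref{sph} holds for $i\in X$.

Let $i\notin X$. A check on generators shows $D\sigma(x)D^{-1}=S(x)$ for
$x\in U$. So \eqref{Ups} becomes $\Gamma B_i=S(B_i(\tau c,s))\Gamma$. We next
compute $S(y_it_i)$ on $\cN$. Apply the antipode axiom to $y_it_i$ and use
\eqref{coy}. The terms whose second leg lies in $U_X^-U^0$ and has non-zero
weight kill $\cN$. Thus
\[
t_i^{-1}y_it_i+S(y_it_i)\,t_{\alpha_i+\theta\alpha_i}=0\quad\text{on }\cN .
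\]
The element $t_{\alpha_i+\theta\alpha_i}$ acts on $\cN$ as
$q_i^{\lambda_i-\lambda_{\tau i}}$. Therefore $S(B_i(\tau c,s))$ acts on $\cN$
as $-t_i^{-1}(e_i+c_i'y_it_i-s_i)$. Writing $B_i'=B_i(c',u)$, we obtain on
$\cN$
\begin{equation}\label{swap}
\Gamma(B_i-u_i)=-t_i^{-1}(B_i'-s_i)\Gamma,\qquad
\Gamma'(B_i'-s_i)=-t_i^{-1}(B_i-u_i)\Gamma' .
\end{equation}
The second identity is the first with $(c,s)$ and $(c',u)$ exchanged.

Put $\xi=(B_i-u_i)\B$. From $\B=\Gamma'\Gamma\B$ and \eqref{swap} we get
$\xi=t_i\Gamma't_i\Gamma\xi$. Let $\nu$ be a maximal weight occurring in
$\xi$, and let $r_i$ be the simple reflection. Comparing components of weight
$\nu$ gives
\[
|\lambda+\rho|^2=|\nu+\rho|^2-2(\nu,\alpha_i)=|r_i\nu+\rho|^2 .
\]
Since $r_i\nu$ is a weight of $V(\lambda)$, this forces $\nu=r_i\lambda$.

The weights of $\xi$ have the form $\lambda+\alpha_i-\nu'$ with
$\theta\nu'=-\nu'$. The weight $r_i\lambda$ would require
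$\nu'=(\lambda_i+1)\alpha_i$. So $\xi=0$ if $i\notin I_0$.

If $i\in I_0$, project onto the $U_{q_i}(sl_2)$-summand generated by
$v_\lambda$. The projection of $\xi$ is $f_i^{\lambda_i}v_\lambda\otimes\w'$
for some $\w'\in W$, and $\xi=0$ if and only if $\w'=0$. The operator
$\chi_{i,\lambda_i}(B_i,s_i)$ kills this summand. Apply it to $\B$ and take
the top component:
\[
0=\chi_{i,\lambda_i}(u_i,s_i)\w+
\langle v_\lambda|e_i^{\lambda_i}f_i^{\lambda_i}|v_\lambda\rangle\,\w' .
\]
The bracket is non-zero, so the stated condition is sufficient. The same
computation for an arbitrary solution shows that it is necessary.
\end{proof}

The theorem has content for every $\g$. For the split diagram take $b=q_ia$ in
\eqref{roots} and $s_i=u_i=a+b$. Then $\chi_{i,n}(s_i,s_i)=0$ for all $n$, so
by Lemma \ref{split} \emph{every} $V(\lambda)$ has a boundary state. Another
example is $X=I\setminus\{0\}$, $\lambda=k\Lambda_0$ and $s=u=0$, with any
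level $k$.

\subsection{Eigenvalue equation}

The vector $\B$ is an infinite sum, and $T_B(\zeta)$ involves both $\zeta$ and
$\zeta^{-1}$. We therefore need convergence and continuation. From now on $W$
is irreducible. Let $M=V_{1,\zeta_1}\otimes\dots\otimes V_{n,\zeta_n}$ with
irreducible $V_k$.

The uniqueness step in the next proof is a variant of the generic
irreducibility of \cite{AV2}. The last step adapts the argument of \cite{KS}
for R-matrices. Meromorphic K-matrices are also studied in \cite{ALPV}.

\begin{lem}\label{mer}
For any admissible $s$, the power series in $\zeta_1^{-1},\dots,\zeta_n^{-1}$
by which $\Upsilon=\Upsilon_{c,s}$ acts on $M\otimes W$ converges near
infinity. It continues meromorphically to all $\zeta_k\ne0$.
\end{lem}

\begin{proof}
We first show that \eqref{cop} holds with $Z$ independent of $s$. For
$y\in U^-$ let $-t_i^{-1}\partial_i(y)$ be the part of $[e_i,y]$ containing
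$t_i^{-1}$. Then
$\partial_i(yy')=\partial_i(y)y'+t_iyt_i^{-1}\partial_i(y')$, and \eqref{Ups}
gives
\[
\partial_i\Upsilon=Y_i\Upsilon,\qquad Y_i=c_{\tau i}\sigma(y_i)+s_i .
\]
Let $\partial_i^{(1)}$ be the skew derivation which acts as $\partial_i$ on
the $y^{(1)}$ and kills the $y^{(2)}$. Then
$\partial_i^{(1)}\Delta=\Delta\partial_i$.

The element $H_i=\Delta Y_i-Y_i^{(1)}$ does not depend on $s$. By \eqref{coy}
it is a sum of terms $x^{(1)}y^{(2)}$ with $x\in U_X^-$. The weight of $y$
differs from $-\alpha_i$ by a $\theta$-fixed vector. Hence (A) gives
$H_i\Upsilon^{(1)}=(t_i\Upsilon t_i^{-1})^{(1)}H_i$. Define $Z$ by \eqref{cop}
and apply $\partial_i^{(1)}$. The result is $\partial_i^{(1)}Z=H_iZ$. These
equations determine $Z$ from its part of degree zero in the first leg, which
is $1$. So $Z$ is independent of $s$.

By (B) and (C), $Z$ is convergent and meromorphic on
$(V_1\otimes\dots\otimes V_{n-1})\otimes V_n$. By induction it remains to
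treat $n=1$.

Let $C=C_0+C_1\zeta^{-1}+\cdots$ commute with all
$B_i(c,s)=\zeta e_i+s_it_i+O(\zeta^{-1})$ on $V_\zeta\otimes W$. Then $C_0$
commutes with all $e_i$. In the finite-dimensional module $\End V$, a weight
vector killed by all $e_i$ has a dominant weight of level zero, so it is
invariant. Hence $C_0\in1\otimes\End W$. The next order reads
$[e_i,C_1]+t_i\otimes[s_i,C_0]=0$. Taking the trace over $V$ gives
$[s_i,C_0]=0$, so $C_0$ is a scalar. Subtracting it and repeating, we see that
$C$ is a scalar series.

Thus the linear system \eqref{Ups}, whose coefficients are rational in
$\zeta$, has a one-dimensional solution space. So $\Upsilon$ acts as a
rational matrix times a scalar series $\phi_V(\zeta)=1+O(\zeta^{-1})$.

The series $\Delta\Upsilon$ fixes the invariant vector of
$V_\zeta\otimes(V^*)_\zeta$. By \eqref{cop}, the product $\phi_V\phi_{V^*}$ is
therefore convergent and meromorphic. The same holds for
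$\phi_{V^*}\phi_{V^{**}}$. Now $V^{**}\cong V_\gamma$ with $|\gamma|\ne1$. So
$\phi_V(\zeta)/\phi_V(\gamma\zeta)$ is meromorphic for $\zeta\neq0$ and equals
$1$ at infinity. Iterating expresses $\phi_V$ as a convergent infinite product.
\end{proof}

Let $\mathbf\Phi=\Phi_1(\zeta_1)\cdots\Phi_n(\zeta_n):
V(\lambda)\to\hat V(\mu)\otimes M$ be a product of vertex operators. The
vector $\eta=\mathbf\Phi\B$ solves
\begin{equation}\label{sys}
\Delta(B_i)\,\eta=u_i\eta\quad(i\in I),\qquad
\eta\in\hat V(\mu)\otimes M\otimes W .
\end{equation}
Let $\eta_m$ be its component of depth $m$ in the first factor. The argument
for uniqueness in Theorem \ref{T1} shows that every solution satisfies
\begin{equation}\label{Lm}
\eta_m=L_m\eta_0,
\end{equation}
where $L_m$ is a fixed matrix of Laurent polynomials in the $\zeta_k$. So the
solutions form a subspace of $M\otimes W$ cut out by linear equations with
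rational coefficients. Its dimension does not change when the field of
coefficients is extended.

\begin{prop}\label{conv}
Each component of $\mathbf\Phi\B$ converges for
$|\zeta_1|\gg\dots\gg|\zeta_n|\gg1$. It continues meromorphically to all
$\zeta_k\neq0$, including $\zeta_1=\infty$.
\end{prop}

\begin{proof}
By \eqref{Lm} it suffices to treat $\cF=\langle v_\mu|\mathbf\Phi\B$. The map
$\langle v_\mu|\mathbf\Phi$ commutes with $U^-$. It sends a vector of depth
$m$ to a function homogeneous of degree $-m$ in
$\zeta=(\zeta_1,\dots,\zeta_n)$.

Write $\beta=(\hgt\beta/\hgt\delta)\,\delta+\bar\beta$. For a vector of weight
$\lambda-\beta$, the part $\bar\beta$ is determined by the weight of its image
in $M$. Hence $D$ is carried to a constant diagonal matrix $\bar D$ combined
with the shift $\zeta\mapsto p\zeta$, where
$p=-q^{-(\lambda+\rho,\delta)/\hgt\delta}$ and $|p|>1$. The equation
$\B=\Gamma'\Gamma\B$ becomes
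\begin{equation}\label{diff}
\cF(\zeta)=A(\zeta)\cF(p^2\zeta),\qquad
A(\zeta)=\bar D\,\Upsilon'(p\zeta)\,\bar D\,\Upsilon(p^2\zeta).
\end{equation}
By Lemma \ref{mer}, $A$ is meromorphic, and holomorphic near infinity.

Expand in homogeneous parts $A^{[k]}$ and $\cF^{[m]}$ of degrees $-k$ and
$-m$. We have $\cF^{[m]}=J_m\cF^{[0]}$, where $J_m$ is a matrix polynomial in
the $\zeta_k^{-1}$. For large $m$ we may define $J_m$ by
\[
(1-p^{-2m}A^{[0]})J_m=\sum_{k=1}^mp^{-2(m-k)}A^{[k]}J_{m-k}.
\]
On the set where all $|\zeta_k|\geq1$, the norms of the $A^{[k]}$ grow at most
exponentially, hence so do those of the $J_m$. Thus $\sum J_m$ is holomorphic
near infinity. The function $\cF^{[0]}$ is meromorphic by (C), and
\eqref{diff} gives the continuation.
\end{proof}

We can now state the {\bf main result} for $U_q(\g)$.

\begin{thm}\label{T2}
Let $\B\neq0$ be a solution \eqref{prod} of \eqref{sph}, with $W=\C$. Assume
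\eqref{P}. Then there is a meromorphic function $\Lambda$ on $\C^\times$ such
that
\begin{equation}\label{refl}
K(\zeta)\Phi(\zeta)\B=\Lambda(\zeta)\Phi(\zeta^{-1})\B .
\end{equation}
With the inversion relation \eqref{inv}, this gives
$T_B(\zeta)\B=\Lambda(\zeta)\B$. The same conclusions hold for any irreducible
$W$ for which \eqref{sys}, with $M=V_\zeta$, has a one-dimensional solution
space.
\end{thm}

\begin{proof}
We show that \eqref{P} bounds this dimension by one when $W=\C$. Take a
solution over $\C((\zeta^{-1}))$ with $\eta_0=v+O(\zeta^{-1})$ and $v\ne0$.
Put $\tilde\eta=\sum\zeta^{-m}\eta_m$. The equations become
\[
\bigl(e_i\otimes1+t_i\otimes e_i+O(\zeta^{-1})\bigr)\tilde\eta=0,
\]
where the operators now act on $\hat V(\mu)\otimes V$. By induction on the
depth, $\tilde\eta$ has a limit at $\zeta=\infty$, and this limit is killed by
all $\Delta e_i$. Since $\langle v_\mu|e_i^{\mu_i+1}=0$, it follows that
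$e_i^{\mu_i+1}v=0$. A subspace of $V((\zeta^{-1}))$ has the same dimension as
its space of leading coefficients. This proves the bound.

We have $\Delta\mathcal B_{c,s}\subset U\otimes\mathcal B_{c,s}$, so
$1\otimes K(\zeta)$ is an intertwiner. By Proposition \ref{conv}, both
$K(\zeta)\Phi(\zeta)\B$ and $\Phi(\zeta^{-1})\B$ are meromorphic solutions of
\eqref{sys} with $M=V_{1/\zeta}$. The second is non-zero. This proves
\eqref{refl}.

Apply $g\Phi^*(\zeta')$ to both sides. The results are meromorphic in
$(\zeta',\zeta)$, and they agree because their expansions at $\zeta'=\infty$
agree. Now put $\zeta'=\zeta^{-1}$. For small $|\zeta|$, relation \eqref{inv}
applies to $\B$ term by term, so the right side equals $\Lambda(\zeta)\B$. It
does so everywhere by continuation.
\end{proof}

Dividing $K$ by $\Lambda$ makes the eigenvalue $1$, which is the normalization
of \cite{Ko}. The eigenvalue is determined by
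$K(\zeta)\cF(\zeta)=\Lambda(\zeta)\cF(\zeta^{-1})$, with $\cF$ the solution of
\eqref{diff}.

\section{Quantum groups $U_q(A_2^{(2)})$ and $U_q(\widehat{sl_2})$}

In this section we bosonize $\B$ for the split diagram. We treat
$\widehat{sl_2}$ ($l=1$) and $A_2^{(2)}$ ($l=2$) together.

\subsection{Boundary transfer matrix $T_B(z)$}

Here $q_0=q^l$, $q_1=q^{1/l}$, $\lambda=\Lambda_{l-1}$ and $\mu=\Lambda_1$. We
write $e,f,t$ for $e_1,f_1,t_1$, and $[n]=(q_1^n-q_1^{-n})/(q_1-q_1^{-1})$.
From now on, weight $k$ means $t=q_1^k$. The module $V$ has a basis $v_j$ of
weights $j=l,l-2,\dots,-l$. We put $v_\pm=v_{\pm l}$ and
\[
fv_j=v_{j-2},\qquad ev_j=[l]v_{j+2},\qquad e_0v_+=zv_-,\qquad f_0v_-=z^{-1}v_+ .
\]
This is the homogeneous gradation. It differs from that of section 2 by
$z=\zeta^{l+1}$ and a diagonal gauge transformation. Property \eqref{P} is
immediate. For \eqref{inv} see \cite{JM,Ko}.

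For the split diagram $\hat\theta(e_i)=c_it_i^{-1}f_i$,
$\hat\theta(f_i)=c_i^{-1}e_it_i$ and $\hat\theta(t_i)=t_i^{-1}$. Relation
\eqref{Ups} says $\Upsilon B_i=\hat\theta(B_i)\Upsilon$. We impose
\[
c_0c_1^l=[l]^2q^{-l-1}.
\]
Comparing traces of $e_0e^l$ then shows $\hat\theta^*V_z\cong V_{1/z}$, so a
K-matrix exists.

Write $s_i=a_i+b_i$ as in \eqref{roots}, abbreviate $a=a_1$ and $b=b_1$, and
set
\[
\vartheta_j=aq_1^j+bq_1^{-j},\qquad s_0'=a_0q_0+b_0q_0^{-1}.
\]
By Lemma \ref{split}, every scalar $s$ is admissible for $l=1$. This gives the
general non-diagonal boundary of the XXZ chain. For $l=2$ the condition is
$s_1\chi_{0,1}(s_0,s_0)=0$. So there are two families of non-diagonal
K-matrices; compare \cite{Kim}. We choose $W$ and $u$ as follows.
\begin{center}
\begin{tabular}{llll}
case & parameters & $W$ & $(u_0,u_1)$\\ \hline
XXZ & $l=1$ & $\C$ & $(s_0',\,s_1)$\\[2pt]
I & $l=2$, $s_1=0$ & $\C^2$ &
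$\left(\mathrm{diag}(s_0,s_0'),\
\vartheta_{-1}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\right)$\\[4pt]
II & $l=2$, $s_0'=s_0$ & $\C$ & $(s_0,\,\vartheta_{-1})$
\end{tabular}
\end{center}
In case I we take $\w=(1,0)$. Within each case the parameters are generic; in
particular the $\vartheta_j$ are distinct. By \eqref{roots} and Lemma
\ref{split}, $u$ is admissible and the condition of Theorem \ref{T1} holds. In
case I this also uses the symmetry of
$\chi_{i,1}(x,y)=x^2-(q_i+q_i^{-1})xy+y^2-c_iq_i$.

Since $\mu_0=0$, the top component of a solution of \eqref{sys} satisfies
$(B_0-u_0)\eta_0=0$. On $V$ we have $B_0y=s_0'y$, where
\[
y=v_+-\frac{z}{(q_0-q_0^{-1})b_0}\,v_- .
\]
For $l=2$ we also have $B_0v_0=s_0v_0$. In case I, therefore, $\eta_0$ lies in
the span of $v_0\otimes(1,0)$ and $y\otimes(0,1)$. The Cayley--Hamilton
argument of Theorem \ref{T1} gives the further condition
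$\chi_{1,1}(u_1,B_1)\eta_0=0$. This operator equals $B_1(B_1-[2]u_1)$ and does
not kill $v_0\otimes(1,0)$. So the solution space is one-dimensional, and
Theorem \ref{T2} applies in all three cases.

In case I we now write $\B$ for the sum of the two $W$-components. Then in all
cases $\B\in\hat V(\lambda)$ satisfies \eqref{refl} and
$B_1\B=\vartheta_{1-l}\B$. We introduce
\begin{equation}
z_0=\begin{cases}(q-q^{-1})^2\,b\,b_0&(l=1),\\
q(q^2-q^{-2})c_1b_0/[2]&(l=2),\end{cases}
\qquad z_1=q^{1-l}\frac ab\,z_0 .
\end{equation}
For XXZ both numbers are free. In case I we have $z_1=-z_0/q$. In case II we
have $z_0^2=-q^3$, and $z_1$ is free.

Finally put $\kappa=(q_1^{-1}-q_1)b$, $d_n=\vartheta_{1-l}-\vartheta_{1-l+2n}$
and
\begin{equation}
E(x)=\sum_{n\ge0}q_1^{-n(n-1)/2}\frac{(\kappa x)^n}{[n]!},\qquad E=E(f),\qquad
N=\sum_{n\ge0}\frac{e^n}{d_1d_2\cdots d_n}.
\end{equation}
The product $EN$ is a form of the trigonometric vertex-face transformation of
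\cite{BBB}. We have
\begin{equation}\label{conj}
B_1E=E\,(e+at+bt^{-1}),\qquad \Delta E=E(1\otimes f)\,E(f\otimes t^{-1}).
\end{equation}
The first identity follows by comparing the coefficients of $f^nt^{\pm1}$,
using $[e,f^n]=[n]f^{n-1}(q_1^{1-n}t-q_1^{n-1}t^{-1})/(q_1-q_1^{-1})$. The
second is the $q$-binomial theorem.

Let $\omega_j$ be the left eigenvector of $B_1$ on $V$ with eigenvalue
$\vartheta_j$. By \eqref{conj}, $\omega_jE$ is $v_j^*$ plus a combination of
the $v_i^*$ with $i<j$. Since $K(z)$ commutes with $B_1$, we have
$\omega_jK(z)=k_j(z)\omega_j$. We normalize $K$ by $k_{-l}=1$.

\subsection{Free field realization}

We recall the bosonization from \cite{JM} for $l=1$ and from \cite{HYZ,Ko} for
$l=2$. Put
\[
C_m=q^m+q^{-m}\quad(l=1),\qquad C_m=q^m+q^{-m}-(-1)^m\quad(l=2).
\]
With $[m]_q=(q^m-q^{-m})/(q-q^{-1})$, we rescale the bosons of those papers to
$x_m=mq^{(2l+5)m/2}a_{-m}/([m]_qC_m)$. The level one modules are sums of Fock
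spaces $\C[x_1,x_2,\dots]|k\rangle$ of weight $k$. Write
$\Phi(z)=\sum\Phi_j(z)\otimes v_j$ and $\Phi_-=\Phi_{-l}$. After rescaling the
vacua $|k\rangle$ and the argument of the current, we have for a polynomial $P$
\begin{align*}
\Phi_-(z)P(x)|k\rangle&=(-z)^{(k+l-1)/2}\,e^{\sum x_mz^m/m}\,
P\bigl(x_m-q^mz^{-m}/C_m\bigr)|k+l\rangle,\\
X^-(w)P(x)|k\rangle&=w^{(1-k)/l}\,e^{-\sum C_mx_mw^m/m}\,
P\bigl(x_m+q^mw^{-m}\bigr)|k-2\rangle .
\end{align*}
Moreover $f=\oint\frac{dw}{2\pi iw}X^-(w)$ and $v_\mu=|1\rangle$. The other
$\Phi_j$ are iterated $q$-commutators of $\Phi_-$ with $f$.

For any numbers $\beta_m$ we set
\begin{gather}
F=-\sum_{m>0}\frac{C_m}{2mq^m}x_m^2+\sum_{m>0}\frac{\beta_m}{mq^m}x_m,\label{F}\\
\varphi(z)=\exp\Bigl(-\sum_{m>0}\frac{q^mz^{-2m}+2\beta_mz^{-m}}{2mC_m}\Bigr),\qquad
h(w)=\exp\Bigl(\sum_{m>0}\frac{2\beta_mw^{-m}-q^mC_mw^{-2m}}{2m}\Bigr).\label{phih}
\end{gather}
Substitution gives
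\begin{equation}\label{gauss}
\begin{aligned}
\Phi_-(z)e^F|1-l\rangle&=\varphi(z)\,e^{\sum x_m(z^m+z^{-m})/m}\,e^F|1\rangle,\\
X^-(w)e^F|1-l\rangle&=w\,h(w)\,e^{-\sum C_mx_m(w^m+w^{-m})/m}\,e^F|{-1}-l\rangle .
\end{aligned}
\end{equation}
Let $\beta^0_{2n}=q^nC_n-2$ and $\beta^0_{2n-1}=0$. The {\bf main result} for
these two algebras reads as follows.

\begin{thm}\label{T3}
In the cases XXZ, I and II the boundary state is, up to a constant factor,
\begin{equation}\label{main}
\B=E\,N\,e^F|1-l\rangle,\qquad\beta_m=\beta_m^0+(z_0/q)^m-(qz_1)^m .
\end{equation}
It satisfies $T_B(z)\B=\varphi(z)\varphi(z^{-1})^{-1}\B$. The remaining
eigenvalues of $K(z)$ are $k_{2-l}=k(z;z_1)$ and, for $l=2$,
$k_2=k(z;z_1)/k(z;bz_0/(qa))$, where
\[
k(z;z_1)=\frac{(z-z_0)(1-z_1z)}{(1-z_0z)(z-z_1)} .
\]
\end{thm}

\begin{proof}
Each homogeneous degree of $V(\lambda)$ is a finite-dimensional module over
$e,f,t$. By \eqref{conj}, the equation $B_1\B=\vartheta_{1-l}\B$ means that
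$\B=EN\G$ with $\G=G(x)|1-l\rangle$ for a formal power series $G$. The part of
$\B$ of degree zero is non-zero, so we may take $G(0)=1$.

\emph{Step 1: the top component.} Let $\varphi(z)$ be the coefficient of
$|1\rangle$ in $\Phi_-(z)\G$. Let $\psi(z)$ be the coefficient of
$|{-1}\rangle=fv_\mu$ in $\Phi_-(z)f\G$. The part of $\Phi(z)\G$ of degree
zero in the first factor is then
\[
\varphi\,v_\mu\otimes v_-+(\psi-q\varphi)\,fv_\mu\otimes v_{2-l}.
\]
Apply $\Delta N$, and recall that $\langle v_\mu|\Phi(z)$ commutes with $f$.
For $\cF=\langle v_\mu|\Phi(z)\B$ we find
\begin{equation}\label{top}
E^{-1}\cF=\varphi v_-+\frac{\psi}{d_1}v_+\quad(l=1),\qquad
E^{-1}\cF=\varphi v_-+\frac{\varphi+\psi}{d_1}v_0+\frac{[2]^2\psi}{d_1d_2}v_+
\quad(l=2).
\end{equation}
The coefficients $\cF_\pm$ of $v_\pm$ in $\cF$ are therefore
\begin{align*}
l=1:&\quad\cF_+=\frac{\psi}{(q^{-1}-q)(aq-b/q)},&
\cF_-&=\varphi+\frac{b\psi}{aq-b/q},\\
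l=2:&\quad\cF_+=\frac{(1+q)\psi}{(q_1-q_1^{-1})^2(a-b)(aq-b)},&
\cF_-&=\frac a{a-b}\Bigl(\varphi+\frac{bq\psi}{aq-b}\Bigr).
\end{align*}
We saw that $\cF$ is a multiple of $y$ for $l=1$, and a combination of $y$ and
$v_0$ for $l=2$. So $\cF_-=-z\cF_+/((q_0-q_0^{-1})b_0)$. For both values of
$l$ this gives
\begin{equation}\label{ratio}
\frac{\psi(z)}{\varphi(z)}=\frac{q^2z_1-z_0}{q(z-z_0)} .
\end{equation}

\emph{Step 2: $G$ is Gaussian.} We have $\omega_{-l}=v_-^*E^{-1}$ and
$v_-^*e=0$. By \eqref{conj},
\[
(1\otimes\omega_{-l})\Phi(z)\B=E(qf)\,N\,\Phi_-(z)\G .
\]
Hence \eqref{refl} gives $\Lambda(z)=\varphi(z)/\varphi(z^{-1})$, and shows
that $\Phi_-(z)\G/\varphi(z)$ is invariant under $z\mapsto z^{-1}$.

By \eqref{top} and \eqref{ratio}, $\cF/\psi$ is a polynomial in $z$. In case I
its two $W$-components are its parts along $v_0$ and $y$, so they are
polynomial too. By \eqref{Lm}, the components of $\Phi_-(z)\G/\varphi(z)$ are
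rational, and their only possible pole in $\C^\times$ is $z_0$. They are
invariant and $z_0\ne z_0^{-1}$, so they are Laurent polynomials.

Multiply by $e^{-\sum x_m(z^m+z^{-m})/m}$. The result is
\[
\varphi(z)^{-1}e^{-\sum x_mz^{-m}/m}\,G\bigl(x_m-q^mz^{-m}/C_m\bigr).
\]
Its coefficients are invariant Laurent polynomials with no positive powers of
$z$. So they are constant, and the expression equals $G(x)$.

Choose the $\beta_m$ so that \eqref{phih} reproduces our $\varphi$. Then $e^F$
satisfies the same equation. Hence $Ge^{-F}$ is invariant under the shift
$x_m\mapsto x_m-q^mz^{-m}/C_m$ for all $z$. It is therefore constant, and
$G=e^F$.

\emph{Step 3: the linear term.} By \eqref{gauss}, expanding in
$|z|\gg|w|\gg1$, we have
\[
\frac{\psi(z)}{\varphi(z)}=-\frac1z\oint\frac{dw}{2\pi i}\,
\frac{h(w)}{(1-qw/z)(1-q/(zw))}
=\frac1q\Bigl(1-\frac{h(z/q)}{1-q^2/z^2}\Bigr).
\]
Comparison with \eqref{ratio} yields
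\begin{equation}\label{h}
h(w)=(1-w^{-2})\,\frac{w-qz_1}{w-z_0/q}.
\end{equation}
By \eqref{phih} this is equivalent to the stated $\beta_m$.

\emph{Step 4: the K-matrix.} We have
$\omega_{2-l}E=v^*_{2-l}+[l](\vartheta_{2-l}-\vartheta_{-l})^{-1}v_-^*$. By
\eqref{top} and \eqref{ratio}, the ratio $\omega_{2-l}\cF/\omega_{-l}\cF$ is a
constant times $(z-z_1)/(z-z_0)$. The relation
$K(z)\cF(z)=\Lambda(z)\cF(z^{-1})$ now gives $k_{2-l}$. For $l=2$, exchanging
$a$ and $b$ fixes the $B_i$ and $z_0$ and exchanges $\vartheta_{\pm2}$. This
gives $k_0/k_2$.
\end{proof}

Case II has a second eigenvector of the same shape. We need it for the
comparison with \cite{Ko}.

\begin{prop}\label{flip}
In case II let $|qz_1|>1$. The vector \eqref{main} with
$\beta_m=\beta_m^0+(qz_1)^{-m}-(q/z_0)^m$ also satisfies \eqref{refl}, for the
same $K$. The eigenvalue is $\varphi(z)/\varphi(z^{-1})$ with these $\beta_m$.
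\end{prop}

\begin{proof}
Let $\G=e^F|{-1}\rangle$, with any $\beta_m$ for which $h$ is holomorphic on
$|w|\ge1$. The vector $(1\otimes\omega_j)\Phi(z)EN\G$ is an eigenvector of
$A_1+\vartheta_jt$ with eigenvalue $\vartheta_{-1}$. Apply
$E(q_1^{-j}f)^{-1}$ to it. By \eqref{conj} with parameters
$(aq_1^j,bq_1^{-j})$, the result is determined by its component $G_j(z)$ of
weight $-1-j$.

The operator $E(q_1^{-j}f)^{-1}E(q_1^{2n-j}f)$ is a polynomial of degree $n$
in $f$. So the terms of $N$ other than $1$ contribute only to higher weights.
Thus $G_j(z)$ is a combination of the vectors $f^n\Phi_{j-2n}(z)\G$, with
coefficients independent of $z$ and $F$. For $|z|=1$ and $d=1+j/2$, the
formulae for $\Phi_-$ and $X^-$ give
\[
\frac{G_j(z)}{\varphi(z)}=\oint_{|w_r|=1}\prod_{r=1}^d\frac{h(w_r)dw_r}{w_r}\,
R_j(z;w)\;e^{\sum_m\frac{x_m}m\left(z^m+z^{-m}-C_m\sum_r(w_r^m+w_r^{-m})\right)}
e^F|{-1}-j\rangle .
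\]
Here $R_j$ is rational, independent of $h$, and regular on the torus.

The coefficients of the exponential span all Laurent polynomials invariant
under permutations and inversions of the $w_r$. So \eqref{refl}, with
$\Lambda=\varphi(z)/\varphi(z^{-1})$, holds if and only if for each $j$ the
symmetrization of
\[
\prod_rh(w_r)\,\bigl(k_j(z)R_j(z;w)-R_j(z^{-1};w)\bigr)
\]
over this group vanishes. By Theorem \ref{T3} it vanishes for \eqref{h}, whose
pole $z_0/q$ has modulus $|q|^{1/2}$. The new $h$ is also holomorphic on
$|w|\geq1$. It is \eqref{h} multiplied by
\[
\frac{w+w^{-1}-z_0/q-q/z_0}{w+w^{-1}-qz_1-(qz_1)^{-1}} .
\]
This factor is invariant under $w\mapsto w^{-1}$, so the symmetrization still
vanishes.
\end{proof}

We close with the diagonal limits. In case II take
$z_0=-\epsilon\sqrt{-1}\,q^{3/2}$ with $\epsilon=\pm$, and let $a\to\infty$
with $ab$ fixed. Then $E\to1$, $N\to1$, $z_1\to\infty$ and
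\[
K(z)\to\mathrm{diag}\Bigl(z^2,\
\frac{\epsilon\sqrt{-1}\,q^{3/2}+z}{\epsilon\sqrt{-1}\,q^{3/2}+z^{-1}},\ 1\Bigr).
\]
Up to normalization this is the matrix $K_\pm$ of \cite{Ko}. The vector of
Proposition \ref{flip} tends to $e^F|{-1}\rangle$ with
\begin{equation}\label{lim}
\beta_m=\beta_m^0-(\epsilon\sqrt{-1}\,q^{-1/2})^m .
\end{equation}
In case I let $z_0\to0$. Then $K(z)\to1$, and $e^F|{-1}\rangle$ tends to the
vector given by \eqref{lim} with $\epsilon=0$.

Written in the bosons $a_{-m}$, these three limits are the states
$|B\rangle_\epsilon$ of \cite{Ko}. The quadratic term printed there lacks a
factor $1/[m]_q$, which its commutation relations require. Thus each of the
three states lies at the end of a continuous family of boundary states for
non-diagonal K-matrices.

\begin{thebibliography}{99}\small
\bibitem{ALPV} A. Appel, J.-R. Li, T. Prze\'zdziecki and B. Vlaar, Quantum loop
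symmetric pairs and meromorphic abelian K-matrices, arXiv:2611.17138.
\bibitem{AV1} A. Appel and B. Vlaar, Universal K-matrices for quantum
Kac--Moody algebras, Represent. Theory 26 (2022) 764.
\bibitem{AV2} A. Appel and B. Vlaar, Trigonometric K-matrices for
finite-dimensional representations of quantum affine algebras,
arXiv:2203.16503.
\bibitem{AV3} A. Appel and B. Vlaar, Tensor K-matrices for quantum symmetric
pairs, Commun. Math. Phys. 406 (2025) 100.
\bibitem{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy and Ph. Roche, Universal
solutions of quantum dynamical Yang--Baxter equations, Lett. Math. Phys. 44
(1998) 201.
\bibitem{BBB} O. Babelon, D. Bernard and E. Billey, A quasi-Hopf algebra
interpretation of quantum 3-j and 6-j symbols and difference equations,
Phys. Lett. B375 (1996) 89.
\bibitem{BaK} M. Balagovi\'c and S. Kolb, Universal K-matrix for quantum
symmetric pairs, J. Reine Angew. Math. 747 (2019) 299.
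\bibitem{BW} H. Bao and W. Wang, A new approach to Kazhdan--Lusztig theory of
type B via quantum symmetric pairs, Ast\'erisque 402 (2018).
\bibitem{BB0} P. Baseilhac and S. Belliard, Generalized $q$-Onsager algebras
and boundary affine Toda field theories, Lett. Math. Phys. 93 (2010) 213.
\bibitem{BB1} P. Baseilhac and S. Belliard, The half-infinite XXZ chain in
Onsager's approach, arXiv:1211.6304.
\bibitem{BB2} P. Baseilhac and S. Belliard, Non-Abelian symmetries of the
half-infinite XXZ spin chain, arXiv:1611.05390.
\bibitem{BK} P. Baseilhac and T. Kojima, Correlation functions of the
half-infinite XXZ spin chain with a triangular boundary, arXiv:1309.7785.
\bibitem{DJO} E. Date, M. Jimbo and M. Okado, Crystal base and $q$-vertex
operators, Commun. Math. Phys. 155 (1993) 47.
\bibitem{FR} I. Frenkel and N. Reshetikhin, Quantum affine algebras and
holonomic difference equations, Commun. Math. Phys. 146 (1992) 1.
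\bibitem{FK} H. Furutsu and T. Kojima, The $U_q(\widehat{sl_n})$ analogue of
the XXZ chain with a boundary, J. Math. Phys. 41 (2000) 4413.
\bibitem{Ha} Y. Hara, Correlation functions of the XYZ model with a boundary,
arXiv:math-ph/9910046.
\bibitem{HYZ} B.-Y. Hou, W.-L. Yang and Y.-Z. Zhang, The twisted quantum affine
algebra $U_q(A_2^{(2)})$ and correlation functions of the Izergin--Korepin
model, Nucl. Phys. B556 (1999) 485.
\bibitem{JKKKM} M. Jimbo, R. Kedem, T. Kojima, H. Konno and T. Miwa, XXZ chain
with a boundary, Nucl. Phys. B441 (1995) 437.
\bibitem{JM} M. Jimbo and T. Miwa, Algebraic analysis of solvable lattice
models, AMS, 1995.
\bibitem{Kac} V. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge,
1990.
\bibitem{KS} D. Kazhdan and Y. Soibelman, Representations of quantum affine
algebras, Selecta Math. 1 (1995) 537.
\bibitem{Kim} J. D. Kim, Boundary K-matrix for the quantum Mikhailov--Shabat
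model, arXiv:hep-th/9412192.
\bibitem{Ko} T. Kojima, Free field approach to diagonalization of boundary
transfer matrix: recent advances, arXiv:1103.5526.
\bibitem{Ko2} T. Kojima, Vertex operator approach to semi-infinite spin chain:
recent progress, arXiv:1404.5747.
\bibitem{Kolb} S. Kolb, Quantum symmetric Kac--Moody pairs, Adv. Math. 267
(2014) 395.
\bibitem{KY} S. Kolb and M. Yakimov, Short star products for quantum symmetric
pairs and applications, arXiv:2603.06132.
\bibitem{Koo} T. Koornwinder, Askey--Wilson polynomials as zonal spherical
functions on the $SU(2)$ quantum group, SIAM J. Math. Anal. 24 (1993) 795.
\bibitem{Le} G. Letzter, Harish-Chandra modules for quantum symmetric pairs,
Represent. Theory 4 (2000) 64.
\bibitem{MW} T. Miwa and R. Weston, Boundary ABF models, Nucl. Phys. B486
(1997) 517.
\bibitem{WZ} W. Wang and W. Zhang, An intrinsic approach to relative braid
group symmetries on $\imath$quantum groups, arXiv:2201.01803.
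\bibitem{YZ} W.-L. Yang and Y.-Z. Zhang, Izergin--Korepin model with a
boundary, Nucl. Phys. B596 (2001) 495.
\end{thebibliography}

\end{document}
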